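\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dir}{\operatorname{dir}}
\begin{document}
\begin{frontmatter}
\title{The sharp parity bound for signed sums in every normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that $n$ unit vectors in any real normed space of dimension $d$ have a signed sum of norm at most $d-1$ whenever $n-d$ is odd. This answers a question asked by Swanepoel in 2000. More generally, if $n-d$ is positive and odd, then vectors with norms $a_1\ge\dots\ge a_n$ have a signed sum of norm at most $a_1+\dots+a_d-a_n$. Both bounds are sharp. A counterexample would compress to a cube section of odd dimension whose vertices have consistent signs. Adding two vertices excludes dimensions five and higher, and a linear dependence among four signed sums excludes dimension three.
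\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $X$ be a real normed space of dimension $d\ge1$. We regard a family $V=[v_1,\ldots,v_n]$ of vectors in $X$ as a linear map $\R^n\to X$, and write
$D(V)=\min_{\varepsilon\in\{\pm1\}^n}\norm{V\varepsilon}$
for its discrepancy. In the reverse Littlewood--Offord problem \cite{hps,hs}, this is the least radius of a closed ball about the origin that a random signed sum can reach. Dvoretzky \cite{dv} asked how large it can be for unit vectors. B\'ar\'any and Grinberg \cite{bg} proved that $D(V)\le d$ in every norm, and the standard basis of $\ell_1^d$ gives equality.

Adding pairs of equal basis vectors preserves equality, but always leaves $n\equiv d\pmod2$. Swanepoel proved that $D(V)\le1$ for an odd number of unit vectors in any normed plane, and asked whether $D(V)\le d-1$ holds in every normed space when $n\not\equiv d\pmod2$ \cite[arXiv v1, Theorem~2 and concluding remarks]{swanepoel}. The planar theorem was found again by B\'ar\'any, Ginzburg and Grinberg \cite{bgg}. Zhao and Li recently settled the question for $\ell_1^d$ \cite{zl1}. They also proved the Euclidean bound $\sqrt{d-1}$ \cite{zl2}, which had been conjectured by Hollom, Portier and Souza \cite{hps} and approached by Hollom and Sorkin \cite{hs}. The first of these proofs uses dominant coordinates and the second uses Gram matrices. For general norms the question has, to our knowledge, remained open in every dimension $d\ge3$. We answer it in full.

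\begin{theorem}\label{th:main}
Let $X$ be a real normed space of dimension $d\ge1$, and let $v_1,\ldots,v_n$ be unit vectors in $X$ with $n\not\equiv d\pmod2$. Then there are signs $\varepsilon_i=\pm1$ such that
\[
 \Big\lVert\sum_{i=1}^n\varepsilon_i v_i\Big\rVert\le d-1 .
\]
\end{theorem}

This completes the solution of Dvoretzky's problem over all norms for each pair $(n,d)$. Taking the maximum over all spaces of dimension $d$ and all families of $n$ unit vectors, we have
\[
 \max_{X,V} D(V)=
 \begin{cases}
 n   & n<d,\\
 d   & n\ge d,\quad n-d\text{ even},\\
 d-1 & n>d,\quad n-d\text{ odd}.
 \end{cases}
\]
The upper bounds are the triangle inequality, the theorem of B\'ar\'any and Grinberg, and Theorem~\ref{th:main}. All three are attained in $\ell_1^d$ by the first $n$ terms of the sequence $e_1,\ldots,e_{d-1},e_d,e_d,\ldots$.

Appending a zero vector changes the parity at no cost, so Theorem~\ref{th:main} fails for arbitrary vectors in the unit ball. The general form of the result is that odd excess saves the length of the shortest vector.

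\begin{theorem}\label{th:weighted}
Let $X$ be a real normed space of dimension $d\ge1$, and let $n-d$ be positive and odd. If $v_1,\ldots,v_n\in X$ have norms $a_1\ge\dots\ge a_n$, then there are signs $\varepsilon_i=\pm1$ such that
\[
 \Big\lVert\sum_{i=1}^n\varepsilon_i v_i\Big\rVert\le a_1+\dots+a_d-a_n .
\]
\end{theorem}

For $d=1$ this is the familiar estimate $0\le a_1-a_2+\dots-a_n\le a_1-a_n$. The bound is sharp for every choice of $n$, $d$ and $a_1\ge\dots\ge a_d\ge a_n$. Indeed, in $\ell_1^d$ take $a_ie_i$ for $i<d$, then $n-d$ copies of $a_de_d$, and finally $a_ne_d$. The last coordinate of any signed sum differs from an odd multiple of $a_d$ by $a_n$.

Theorem~\ref{th:weighted} also strengthens the bound $d$ in equal parity. Given $n\ge d$ unit vectors with $n\equiv d\pmod2$ and a point $u$ in the unit ball, append $u$ to the family. It follows that some signed sum of the original vectors lies within distance $d-\norm u$ of $u$.

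Our results contain the planar theorem and the $\ell_1^d$ bound. They do not imply the sharper Euclidean bound of \cite{zl2}. Is the correct bound $(d-1)^{1/p}$ for unit vectors of opposite parity in subspaces of $L_p$ with $1<p<2$?

\subsection{Proof strategy}
The framework comes from Zhao and Li \cite{zl2}. One replaces even groups of vectors in a counterexample by short signed sums, and studies the relations among the remaining vectors with coefficients in $[-1,1]$. These relations form a polytope of odd dimension $r$. Proposition~\ref{prop:terminal} adapts their compression to an arbitrary norm, with a maximum over signs in place of a sum of squares. Each vertex of the polytope has $r$ coordinates equal to $\pm1$, and its other coordinates have total magnitude less than one. The corresponding signed sum of $r$ vectors is shorter than every $v_i$, so $r\ne1$.

Zhao and Li exclude $r\ge5$ and $r=3$ by two arguments that rely on the inner product. We replace both. A longest chord argument, valid on faces of every dimension, shows that two vertices agree up to one global sign wherever both have coordinates $\pm1$. A path between opposite vertices then produces two vertices with exactly one such coordinate in common. Their difference signs $2r-2$ vectors at a cost of less than $2a_n$, which suffices if $r\ge5$.

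If $r=3$, the vertices follow the pattern of the icosahedron, as in \cite{zl2}. We write down four signings of the six vectors involved. Their sums are linearly dependent modulo the other $d-3$ vectors, and the largest coefficient in a suitable dependence selects a signing that works. The resulting relation may have coefficients outside $[-1,1]$.

The proof is self-contained apart from standard facts on polytopes, such as Euler's formula and the connectedness of the graph \cite{ziegler}.

\subsection{Rounding and compression in an arbitrary norm}
Until the end of the paper, suppose that $V$ is a counterexample to Theorem~\ref{th:weighted}. Put $\Lambda_k=a_1+\dots+a_k$ and $\mu=a_n$, with $\Lambda_0=0$. Thus
\begin{equation}\label{eq:H}
 D(V)>L,\qquad L=\Lambda_d-\mu\ge\Lambda_{d-1}.
\end{equation}
We use the terminology of \cite{zl2}. A \emph{word} is a signed sum of some columns of $V$, recorded together with its signs and its support. A \emph{compression} is a family $W=[A,E]$ in which $A$ consists of columns of $V$, and $E=[E_1,\ldots,E_j]$ consists of words whose supports partition the other columns. These words are the \emph{blocks}. A signed sum of $W$ is a signed sum of $V$, so $D(W)>L$.

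Let $K(W)=\{x\in\ker W:\norm x_\infty\le1\}$. Coordinate indices are called \emph{axes}. An axis $i$ is \emph{saturated} at $x$ if $|x_i|=1$, and \emph{free} otherwise. Write $F(x)$ for the set of free axes, and $s(x)$ for the vector obtained by replacing the free coordinates by zero. At a vertex $x$ the free columns are independent, since a dependence would let $x$ move in both directions. If $\varepsilon$ is a sign vector nearest to $x$, then $W\varepsilon=W(\varepsilon-x)$, and hence
\begin{equation}\label{eq:round}
 L<\Big\lVert\sum_{i\in F(x)}(\varepsilon_i-x_i)w_i\Big\rVert
 \le\sum_{i\in F(x)}(1-|x_i|)\norm{w_i}.
\end{equation}
For $W=V$ this gives $L<\Lambda_d$, so $\mu>0$.

We measure a vector together with all the blocks by setting
\[
 \rho_E(y)=\max_{\theta\in\{\pm1\}^j}\norm{y+E\theta}
 =\max_{\theta\in[-1,1]^j}\norm{y+E\theta}.
\]
This function is convex and even, and $\rho_E(y)\ge\norm y$. With no blocks it is the norm itself.

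\begin{lemma}[Rounding at a vertex]\label{lem:round}
Let $W=[A,E]$ be a compression with $\rho_E(0)<\mu$, and let $x$ be a vertex of $K(W)$. The free columns form a basis of $X$, and at most one of them is a block. If none is a block, then
\[
 \norm{Ws(x)}<\mu,\qquad \norm{x-s(x)}_1<1 .
\]
If the block $E_b$ is free, then $\norm{Ws(x)}<\norm{E_b}$.
\end{lemma}
\begin{proof}
Write $F=F(x)$. Each block has norm less than $\mu$, so it is shorter than any column in its support. Thus any $k$ columns of $W$ have total norm at most $\Lambda_k$. By \eqref{eq:H} and \eqref{eq:round} we must have $|F|=d$.

In the middle term of \eqref{eq:round}, the free blocks together contribute a vector of norm at most $\rho_E(0)<\mu$. If two or more blocks were free, that term would be less than $\Lambda_{d-2}+\mu\le\Lambda_{d-1}$, a contradiction.

Since $Wx=0$, inequality \eqref{eq:round} also gives
\[
 \norm{Ws(x)}\le\sum_{i\in F}|x_i|\,\norm{w_i}<\sum_{i\in F}\norm{w_i}-L .
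\]
If no block is free, the right side is at most $\mu$, and every free column has norm at least $\mu$. Both stated bounds follow. If $E_b$ is free, the right side is at most $\Lambda_{d-1}+\norm{E_b}-L\le\norm{E_b}$.
\end{proof}

When the free columns at a vertex form a basis, the saturated coordinates are a coordinate system on $\ker W$. In this system $K(W)$ is an orthant near the vertex. Under the hypothesis of Lemma~\ref{lem:round}, the polytope $K(W)$ is therefore simple.

Suppose in addition that a block $E_b$ is saturated at every vertex. Starting at any vertex, follow the edge on which coordinate $b$ varies and the other saturated coordinates stay fixed. At the other end coordinate $b$ has the opposite sign. The free set is unchanged, because it has size $d$ at both ends. We call this move \emph{flipping} $E_b$.

We now choose the compression. Begin with $A=V$ and no blocks, and at every stage let $d+r$ be the number of columns of $A$. A word is \emph{eligible} if its support consists of an even number of columns of $A$, at least two and at most $r-1$. Choose an eligible word $C$ minimizing $\rho_E(C)$. If $\rho_E(C)<\mu$, remove its support from $A$, append $C$ to $E$, and repeat. Stop when no eligible word has $\rho_E(C)<\mu$.

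Throughout this process $r$ is positive and odd. Also $\rho_E(0)<\mu$, because $\rho_{[E,C]}(0)=\rho_E(C)$. From now on $A$, $E$ and $r$ denote their final values, and $K=K(A)$. An axis of $A$ is \emph{active} if some vertex of $K$ saturates it. The next statement and its proof follow \cite[Proposition~1.3]{zl2}, apart from the selection rule and part (iii).

\begin{prop}[The terminal section in any norm]\label{prop:terminal}
The polytope $K$ is simple, centrally symmetric and of dimension $r$. At each vertex exactly $r$ axes are saturated, and the free columns form a basis of $X$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] Every vertex $x$ satisfies $\norm{x-s(x)}_1<1$ and $\rho_E(As(x))<\mu$.
\item[(ii)] If two vertices $x,x'$ saturate the same axes, then $s(x')=\pm s(x)$.
\item[(iii)] If $Ax+E\theta=0$, $\norm\theta_\infty\le1$ and $|x_i|\le1$ on all active axes, then $\norm x_\infty\le1$.
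\end{enumerate}
\end{prop}
\begin{proof}
Put $\widehat K=K([A,E])$. We first show that no block is free at a vertex of $\widehat K$. Otherwise let $b$ be the least index of such a block, and choose a vertex at which $E_b$ is free. By Lemma~\ref{lem:round}, the other free columns are $d-1$ columns of $A$. Let $C$ be the signed sum of the saturated columns other than $E_1,\ldots,E_{b-1}$, expanded as a word on $V$.

When $E_b$ was selected, $d+t$ columns remained, with $t$ odd. The word $C$ uses all of them except the support of $E_b$ and the $d-1$ free columns. Its support therefore has size $t+1-|\supp E_b|$. This is an even number between $2$ and $t-1$, so $C$ was eligible at that step. Put $E'=[E_1,\ldots,E_{b-1}]$. By the choice of $b$, each block in $E'$ can be flipped while $E_b$ stays free. Applying Lemma~\ref{lem:round} at all the resulting vertices gives
\[
 \rho_{E'}(C)<\norm{E_b}\le\rho_{E'}(E_b).
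\]
This contradicts the selection of $E_b$. Thus all blocks can be flipped at all vertices of $\widehat K$.

Let $x$ be a vertex of $K$. Fixing its saturated coordinates defines a face of $\widehat K$ containing $(x,0)$. A vertex $y$ of this face has $F(y)\subseteq F(x)$, while $|F(x)|\le d=|F(y)|$. Hence $F(y)=F(x)$, and the corresponding columns form a basis. This proves the assertions on simplicity and dimension. Central symmetry is clear. By Lemma~\ref{lem:round}, the coordinates of each such $y$ on $F(x)$ have $\ell_1$ norm less than one, and convexity transfers this bound to $(x,0)$. The same lemma, applied after arbitrary flips, gives $\norm{As(x)+E\theta}<\mu$ for every sign vector $\theta$. This proves (i).

If (ii) fails, the vectors $(s(x)\pm s(x'))/2$ have entries in $\{0,\pm1\}$ and nonempty disjoint supports of total size $r$. As $r$ is odd, one of them defines an eligible word $C$. Part (i) and convexity give $\rho_E(C)<\mu$, so the process would not have stopped.

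For (iii), suppose that a vertex of $\widehat K$ saturates an axis $i$ of $A$. Averaging over all flips of the blocks gives a point $(x',0)$ with $x'\in K$ and $|x'_i|=1$. Some vertex of $K$ then saturates $i$, so $i$ is active. It follows that no point of $\widehat K$ saturates an inactive axis of $A$. If the vector in (iii) had $\norm x_\infty>1$, then $(x,\theta)/\norm x_\infty$ would be such a point.
\end{proof}

We will give all the blocks a common sign. Put $z=E_1+\dots+E_j$, with $z=0$ if there are no blocks. Part (i) implies
\begin{equation}\label{eq:short}
 \norm{As(x)+tz}<\mu\qquad(x\text{ a vertex of }K,\ |t|\le1).
\end{equation}

\section{Longest chords and consistent signs}
The \emph{support} of a vertex $x$ is the set $\supp s(x)$ of its saturated axes. We extend Proposition~\ref{prop:terminal}(ii) from equal supports to arbitrary ones, and then show that supports must overlap in many axes.

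For a face $P$ of $K$, let $\dir P$ be the linear span of $P-P$. Let $B(P)$ be the set of axes that are saturated at some vertex of $P$ but whose coordinates are not constant on $P$. For faces of dimension at most two, an estimate of the following kind occurs in the proof of \cite[Lemma~2.1]{zl2}.

\begin{lemma}[The axes of a face carry a majority]\label{lem:chord}
If $P$ is a face of $K$ and $0\ne w\in\dir P$, then
\[
 \sum_{i\in B(P)}|w_i|>\sum_{i\notin B(P)}|w_i| .
\]
\end{lemma}
\begin{proof}
Choose $y,y'\in P$ with $y-y'=\lambda w$ and $\lambda>0$ as large as possible. Let $G,G'$ be the faces containing $y,y'$ in their relative interiors. They are disjoint. Indeed, if $p\in G\cap G'$, then for small $\eta>0$ the points $y+\eta(y-p)$ and $y'+\eta(y'-p)$ lie in $P$ and give a longer chord.

Write $y=\sum_p\alpha_pp$ and $y'=\sum_{p'}\alpha'_{p'}p'$ as convex combinations of the vertices of $G$ and $G'$, and set
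\[
 u=\sum_p\alpha_ps(p)-\sum_{p'}\alpha'_{p'}s(p').
\]
Proposition~\ref{prop:terminal}(i) gives $\norm{\lambda w-u}_1<2$. On an axis outside $B(P)$, the vector $s(p)$ has the same entry for all vertices $p$ of $P$. Thus $u$ is supported on $B(P)$.

We claim that $\norm u_1\ge2$. Put $\sigma=s(y)$ and $\sigma'=s(y')$. The face $G$ consists of the points of $K$ that agree with $\sigma$ on $\supp\sigma$, and similarly for $G'$. If $\sigma_i\sigma'_i=-1$ for some $i$, then $|u_i|=2$. Otherwise $\norm{\sigma-\sigma'}_\infty\le1$. In this case let $I=\supp\sigma\setminus\supp\sigma'$ and $I'=\supp\sigma'\setminus\supp\sigma$. A vertex $p$ of $G$ is not in $G'$, so it differs from $\sigma'$ on some axis of $I'$. Likewise a vertex $p'$ of $G'$ differs from $\sigma$ on some axis of $I$. Therefore
\[
 \ip{\sigma-\sigma'}{s(p)}\ge|I|-|I'|+1,\qquad
 \ip{\sigma-\sigma'}{s(p')}\le|I|-|I'|-1 .
\]
Averaging gives $\ip{\sigma-\sigma'}{u}\ge2$, which proves the claim.

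With $B=B(P)$ and $B^c$ its complement, we now have
\[
 \lambda\norm{w_{B^c}}_1+\norm{\lambda w_B-u_B}_1<2\le\norm{u_B}_1
 \le\lambda\norm{w_B}_1+\norm{\lambda w_B-u_B}_1 .
\]
Cancelling the common term proves the lemma.
\end{proof}

\begin{lemma}[Consistent signs]\label{lem:sign}
On the intersection of their supports, any two vertices of $K$ either agree everywhere or disagree everywhere.
\end{lemma}
\begin{proof}
Suppose that $x,x'$ agree on one common axis and disagree on another. Choose such a pair with the intersection $J$ of their supports as large as possible. Proposition~\ref{prop:terminal}(ii) gives $|J|<r$.

Let $P,P'$ be the faces on which the coordinates in $J$ equal those of $x,x'$, respectively. By simplicity, both have direction space $\{w\in\ker A:w_J=0\}$, of dimension $r-|J|>0$. Apply Lemma~\ref{lem:chord} to a nonzero vector in this space. Two disjoint sets cannot each carry more than half of its $\ell_1$ norm, so there is an axis $i\in B(P)\cap B(P')$. This axis is not in $J$. Vertices of $P$ and $P'$ that saturate $i$ still have an agreement and a disagreement on $J$, and their supports share $J\cup\{i\}$. This contradicts maximality.
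\end{proof}

\begin{lemma}[Adding two vertices]\label{lem:overlap}
Any two vertex supports have at least $(r-1)/2$ axes in common.
\end{lemma}
\begin{proof}
Let the supports of $x,y$ share $k$ axes, and suppose that $k<(r-1)/2$. Since $r$ is odd, $r-2k\ge3$. By Lemma~\ref{lem:sign} we may replace $y$ by $-y$, if necessary, so that $x$ and $y$ agree on the common axes. Then $s(x)-s(y)$ assigns signs to $2(r-k)$ columns of $A$ and vanishes on the others. The number of other columns is $d-(r-2k)\le d-3$, so in particular $d\ge3$.

Add these columns with arbitrary signs to $(As(x)+z)-As(y)$. The result is a signed sum of $V$. By \eqref{eq:short}, its norm is less than $2\mu+\Lambda_{d-3}\le\Lambda_{d-1}$, contrary to \eqref{eq:H}.
\end{proof}

\begin{prop}[Only dimension three remains]\label{prop:three}
We have $r=3$.
\end{prop}
\begin{proof}
If $r=1$, then $As(x)$ is a column of $V$ up to sign for each vertex $x$. Its norm is at least $\mu$, contrary to \eqref{eq:short}.

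Let $r\ge3$, fix a vertex $x$, and put $g(y)=\ip{s(x)}{s(y)}$. Along a path from $x$ to $-x$ in the graph of $K$, the value of $g$ goes from $r$ to $-r$. Thus some adjacent vertices $y,y'$ have $g(y)>0\ge g(y')$. By Lemma~\ref{lem:sign}, the vertex $y$ agrees with $x$ on all their common axes, and $y'$ disagrees with $x$ on all of theirs. But $y$ and $y'$ have the same signs on $r-1$ saturated axes. None of these can belong to the support of $x$. Hence the supports of $x$ and $y$ share exactly one axis, and Lemma~\ref{lem:overlap} gives $r\le3$.
\end{proof}

\section{Intersecting triples}
The vertex supports are now triples, and any two intersect by Lemma~\ref{lem:overlap}. This forces the icosahedral pattern of \cite[Proposition~3.1]{zl2}. We give a direct proof from the intersection property.

\begin{prop}[The ten triples]\label{prop:ten}
There are six active axes. After labelling them $\{\infty\}\cup\mathbb Z/5$ and changing the signs of columns, the vectors $s(x)$ at the vertices of $K$ are $\pm p_i$ and $\pm q_i$, where
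\[
 p_i=e_\infty+e_i+e_{i+1},\qquad q_i=e_i+e_{i+1}-e_{i+3}\qquad(i\in\mathbb Z/5).
\]
\end{prop}
\begin{proof}
Let $m\ge3$ be the number of active axes. The simple three-polytope $K$ has $2m$ facets, so it has $6m-6$ edges and $4m-4$ vertices. A vertex $x$ is determined by $s(x)$. By Proposition~\ref{prop:terminal}(ii) there are therefore $2m-2$ supports.

For an active axis $i$, let the polygon $\{x\in K:x_i=1\}$ have $k_i$ edges. Each edge saturates one further axis. These axes are distinct, since edges with $x_l=1$ and $x_l=-1$ would have endpoints violating Lemma~\ref{lem:sign}. They form a cycle of length $k_i\le m-1$, and the supports containing $i$ are obtained by adding $i$ to a consecutive pair in this cycle. Counting the edges of all facets gives
\[
 \sum_i k_i=6(m-1).
\]
In particular $m\ge6$.

There are $2m-2-k_i\ge m-1\ge5$ supports that avoid $i$. Each meets every consecutive pair in the cycle. No triple does this for a cycle of length at least seven, and only two triples do it for a cycle of length six. Hence every $k_i$ is at most five. The displayed identity now gives $m=6$ and $k_i=5$.

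Call one active axis $\infty$, and label its cycle by $\mathbb Z/5$ in cyclic order. Change column signs so that the edges of the facet $x_\infty=1$ are given by $x_i=1$. The vertices of this facet give the vectors $p_i$. The five remaining supports are the five triples that meet every consecutive pair, namely $\{i,i+1,i+3\}$. Comparison with $p_i$ in Lemma~\ref{lem:sign} shows that their sign vectors are $\pm(e_i+e_{i+1}+\sigma_ie_{i+3})$ for some signs $\sigma_i$.

The triples with indices $i$ and $i+2$ share the axes $i$ and $i+3$. Thus $\sigma_i=\sigma_{i+2}$, and all the $\sigma_i$ are equal. If they were positive, the three saturated coordinates of each vertex would have a common sign. This sign would be preserved along edges, so no path could join $x$ to $-x$. Hence $\sigma_i=-1$.
\end{proof}

\section{A dependence among four signed sums}
The remaining configuration cannot be excluded by the triangle inequality at points of $K$. For unit vectors along the six diagonals of a regular icosahedron, $K$ is a regular dodecahedron whose vertices have free coordinates $\pm(\sqrt5-2)$. Hence $\sum_i(1-|x_i|)\ge9-3\sqrt5>2$ throughout $K$. We will allow coefficients of magnitude up to two.

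Write $A=[U,N]$, where $U$ contains the six active columns in the order $(\infty,0,1,2,3,4)$. The $d-3$ columns of $N$ are free at every vertex, and are therefore independent. Let $\beta$ be the sum of the two largest norms among the columns of $U$. Consider the sign vectors
\[
\begin{aligned}
 h_1&=(1,1,1,1,1,1), & h_2&=(1,1,1,-1,-1,1),\\
 h_3&=(1,1,1,1,-1,-1),\qquad & h_4&=(1,-1,-1,1,1,1).
\end{aligned}
\]
They are four of the six signings used in the Gram matrix argument of \cite[Section~4]{zl2}. Put $H=[h_1,h_2,h_3,h_4]$ and $Y=\frac12UH$, and denote the columns of $Y$ by $y_1,\ldots,y_4$.

\begin{lemma}[A bound on the four-dimensional cube]\label{lem:cube}
Let $c\in[-1,1]^4$. Then $\norm{Yc}\le\beta$. If $c_4=0$, then also $\norm{Yc+tz}\le\beta$ for every $t\in[-1,1]$.
\end{lemma}
\begin{proof}
Up to negation, the vertices of $[-1,1]^4$ give the following eight identities.
\[
\begin{array}{lll}
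 c & \frac12Hc & \text{decomposition}\\[2pt] \hline
 (+,+,+,+) & (2,1,1,1,0,1) & p_1+p_4\\
 (+,+,+,-) & (1,2,2,0,-1,0) & p_0+q_0\\
 (+,+,-,+) & (1,0,0,0,1,2) & p_3+e_4\\
 (+,+,-,-) & (0,1,1,-1,0,1) & q_4+e_1\\
 (+,-,+,+) & (1,0,0,2,1,0) & p_2+e_2\\
 (+,-,+,-) & (0,1,1,1,0,-1) & q_1+e_0\\
 (+,-,-,+) & (0,-1,-1,1,2,1) & q_2+q_3\\
 (+,-,-,-) & (-1,0,0,0,1,0) & e_3-e_\infty
\end{array}
\]
By \eqref{eq:short} and Proposition~\ref{prop:ten}, both $Up_i+tz$ and $Uq_i+tz$ have norm less than $\mu$ for $|t|\le1$. Also $2\mu\le\beta$, and every column of $U$ has norm at most $\beta-\mu$. Thus the first seven rows satisfy $\norm{Yc+tz}\le\beta$ for all $|t|\le1$. The last row satisfies $\norm{Yc}\le\beta$. Convexity and symmetry give the first assertion.

For the second, it suffices to take $c=(1,\pm1,\pm1,0)$. Three of these points are midpoints of pairs among the first six rows. For $c=(1,-1,-1,0)$, the last two rows give
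\[
 Yc+tz=\tfrac12(Uq_2+tz)+\tfrac12(Uq_3+tz)+\tfrac12U(e_3-e_\infty).
\]
Its norm is at most $\mu+\beta/2\le\beta$.
\end{proof}

Only the second bound in Lemma~\ref{lem:cube} has room for the blocks. We therefore need a dependence that either avoids $y_4$ or already assigns a sign to $z$.

\begin{lemma}[Choice of the dependence]\label{lem:dep}
There are $c\in\R^4$, $t\in[-1,1]$ and $\gamma\in[-2,2]^{d-3}$ such that
\begin{equation}\label{eq:dep}
 Yc+tz+N\gamma=0,\qquad \norm c_\infty=1,
\end{equation}
and at least one of the conditions $c_4=0$ and $|t|=1$ holds.
\end{lemma}
\begin{proof}
The quotient of $X$ by the span of $N$ has dimension three. In this quotient $y_1,y_2,y_3,z$ are dependent. So $Yc+tz$ lies in the span of $N$ for some nonzero pair $(c,t)$ with $c_4=0$. Scale the pair so that $\max\{\norm c_\infty,|t|\}=1$.

If $\norm c_\infty=1$, keep this pair. Otherwise $|t|=1$ and $c$ is in the interior of the cube. The vectors $y_1,\ldots,y_4$ are also dependent in the quotient. Add a multiple of their dependence to $c$ so that $\norm c_\infty=1$, leaving $t$ unchanged. In both cases we obtain \eqref{eq:dep} for some $\gamma\in\R^{d-3}$.

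Apply Proposition~\ref{prop:terminal}(iii) to $x=(\frac14Hc,\frac12\gamma)$, with every block coordinate equal to $t/2$. The hypotheses hold by \eqref{eq:dep} and the bound $\norm{Hc}_\infty\le4$. Hence $|\gamma_i|\le2$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:weighted}]
A counterexample to Theorem~\ref{th:weighted} has $r=3$ by Proposition~\ref{prop:three}. Take $(c,t,\gamma)$ from Lemma~\ref{lem:dep}. After negating the whole relation if necessary, we have $c_k=1$ for some $k$. Let $c^*$ be obtained from $c$ by keeping coordinate $k$ and negating the other three. Then $c^*\in[-1,1]^4$, and \eqref{eq:dep} gives
\[
 Uh_k=2y_k=Y(c+c^*)=Yc^*-tz-N\gamma .
\]
Let $\theta$ be a sign nearest to $t$, and let $\tau$ be a sign vector nearest to $\gamma$. Thus $|\theta-t|\le1$ and $|\tau_i-\gamma_i|\le1$ for every $i$. The vector
\[
 Uh_k+\theta z+N\tau=\bigl(Yc^*+(\theta-t)z\bigr)+N(\tau-\gamma)
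\]
is a signed sum of $V$. Either $\theta=t$ or $c^*_4=0$, so the first term on the right has norm at most $\beta$ by Lemma~\ref{lem:cube}. The norm of the second is at most the total norm of the $d-3$ columns of $N$. Together these bounds add up the norms of $d-1$ distinct columns of $V$. Hence $D(V)\le\Lambda_{d-1}\le L$, contrary to \eqref{eq:H}. This proves Theorem~\ref{th:weighted}.

For $n>d$, Theorem~\ref{th:main} is the case $a_1=\dots=a_n=1$. For $n<d$, every signed sum has norm at most $n\le d-1$.
\end{proof}

\end{document}
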